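\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Deff}[theorem]{Definition}

\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\Sio}{\Sigma^\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\NF}{\mathrm{NF}}

\title{\bf Borel Degrees of Infinitary Rational Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Finkel proved that the relations accepted by $2$-tape B\"uchi automata are topologically as complex as the $\om$-languages of Turing machines. We show that this complexity disappears for equivalence relations, and we classify them. Every equivalence relation accepted by a $2$-tape B\"uchi automaton is a $\bS^0_3$-set and is Borel reducible to the relation $E_0$ of eventual equality. Up to Borel bireducibility, these relations are therefore exactly equality on a nonempty countable set, equality on the reals, and $E_0$. Their Borel ranks are exactly $1$, $2$ and $3$. Moreover, the number of classes can be computed from the automaton.
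\end{abstract}

\section{Introduction}

B\"uchi introduced automata on infinite words to decide the monadic second order theory of the successor function \cite{Buchi62}. Giving such an automaton two tapes, with heads that move independently, leads to the infinitary rational relations studied by Gire and Nivat \cite{GN84}. Regular $\om$-languages are Boolean combinations of $\bP^0_2$-sets. Simonnet \cite{Sim92} and Lescow and Thomas \cite{LT94} asked how complex relations defined by automata can be.

Finkel showed that they can be very complex. Some infinitary rational relations are not Borel \cite{Fin03}, and the Borel ones have the same Wadge degrees as the Borel $\om$-languages of nondeterministic Turing machines \cite{Fin08}. Their universality problem is $\Pi^1_2$-complete \cite{Fin09}, and the determinacy of the games they define is a large cardinal hypothesis \cite{Fin16}.

These results regard a relation as a set of pairs. For equivalence relations, descriptive set theory uses another comparison, Borel reducibility, which measures how complicated the quotient is. Many familiar equivalence relations are rational. Examples are eventual equality $E_0$, tail equivalence, the kernel of any rational function, and the orbit relation of a hyperbolic group on its boundary, read on geodesic words. In view of Finkel's theorems, one might expect rational equivalence relations to be as varied as analytic ones.

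Some special cases have been studied. Equivalence relations accepted by \emph{synchronous} automata present the $\om$-automatic structures. They are regular, hence Borel. Kaiser, Rubin and B\'ar\'any showed that they have countably many or continuum many classes, and that one can decide which \cite{KRB08}. Hjorth, Khoussainov, Montalb\'an and Nies used $E_0$ to obtain an $\om$-automatic structure with no injective Borel presentation \cite{HKMN08}. Among asynchronous examples, tail equivalence is reducible to $E_0$ by work of Dougherty, Jackson and Kechris \cite{DJK94}. So are the boundary relations of hyperbolic groups, by a theorem of Marquis and Sabok \cite{MS20}. On finite words, rational equivalence relations were investigated by Johnson \cite{Joh86}.

We treat the general case. We prove that \emph{every} infinitary rational equivalence relation is a $\bS^0_3$-set and is Borel reducible to $E_0$. This gives the complete list of their degrees for Borel reducibility, and of their Borel ranks. To our knowledge these relations were not known to be Borel, and the reduction to $E_0$ is new even for synchronous automata. We also show that the number of classes is computable.

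The difficulty is that an automaton accepting an equivalence relation may still use the distance between its heads to simulate a Turing machine. So we do not analyse its runs on a given pair of words. We use transitivity to construct normal forms, which may lie outside the class they represent. Along a run from a word to one of its normal forms, the position of the second head is eventually determined by the state and the position of the first.

Substituting factors of idempotent type is the basic tool in the synchronous case \cite{KRB08}. Obtaining hyperfiniteness from finitely many tail classes of least paths is an idea from the work on hyperbolic groups \cite{HSS20,MS20,NV23}. The main new step is the existence of a common normal form for a whole class (Lemma \ref{main}).

Section 2 fixes the terminology on automata, and Section 3 gathers the descriptive set theory that we need. The classification is proved in Section 4, and the classes are counted in Section 5.

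\section{$2$-tape automata and finite monoids}

We refer to \cite{PP04} for regular $\om$-languages. Alphabets are finite and $\lambda$ is the empty word. An $\om$-word is written $v=v(1)v(2)\ldots$, and $v[n]$ is its prefix of length $n$. It is \emph{ultimately periodic} if it has the form $py^\om$. Finite words are ordered by length, and lexicographically when their lengths are equal. This is a well order, and $y'<y$ implies $py'q<pyq$.

It is convenient to put the acceptance condition on transitions.

\begin{Deff}
A \emph{$2$-tape automaton} has a finite set of states, a set of initial states, a finite set of transitions labelled in $(\Si\cup\{\lambda\})\times(\Gamma\cup\{\lambda\})$, and finitely many \emph{acceptance sets} of transitions. The two components of the label of a path are its \emph{input} and its \emph{output}. The set of transitions with nonempty input and the set of transitions with nonempty output are always counted among the acceptance sets.

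A finite path is \emph{complete} if it meets every acceptance set. A \emph{run} is an infinite path from an initial state. It is \emph{successful} if it meets every acceptance set infinitely often. The labels of the successful runs form an \emph{infinitary rational relation}, which is said to be accepted by the automaton.
\end{Deff}

By the usual constructions, these automata are effectively equivalent to the $2$-tape B\"uchi automata of \cite{Fin08}. One may also require each transition to carry exactly one letter, on one of the tapes. The image of a regular $\om$-language under an infinitary rational relation is regular.

A \emph{segment} of a path is a finite sequence of consecutive transitions of that path. Cycles need not be simple.

\begin{Deff}
\begin{enumerate}
\item[(a)] Two finite paths are \emph{parallel} if they have the same first state, last state and input. A finite path is \emph{minimal} if no parallel path has a smaller output.
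\item[(b)] A strongly connected component is \emph{live} if it is reachable from an initial state and contains a complete cycle. A path is \emph{live} if it stays in a live component.
\item[(c)] A run is \emph{almost successful} if its input and output are infinite, and each of its tails has a segment parallel to a complete path.
\end{enumerate}
\end{Deff}

Every segment of a minimal path is minimal. Every almost successful run, and in particular every successful run, has a live tail. Indeed, it eventually stays in one component, and a complete path between two states of that component extends to a complete cycle.

Given finitely many automata with output alphabet $\Si$, there is a morphism $\mu$ from $\Si^\star$ onto a finite monoid which \emph{records their outputs}, in the following sense. First, $\mu(w)=1$ only for $w=\lambda$. Second, for any two states $p,q$ of one of the automata, $\mu(w)$ determines whether there is a path from $p$ to $q$ with output $w$, and whether there is a complete one. To define $\mu(w)$, note whether $w$ is empty, and list the triples $(p,q,S)$ such that some path from $p$ to $q$ with output $w$ meets exactly the acceptance sets in $S$. Morphisms which \emph{record inputs} are defined in the same way.

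By Ramsey's theorem, for any morphism $\mu$ into a finite monoid, every $\om$-word has a factorization $w_0w_1w_2\ldots$ into nonempty words such that
\[
\mu(w_0)=s,\qquad \mu(w_i)=e\quad(i\geq 1),\qquad se=s,\qquad ee=e
\]
for some $s$ and $e$. We call this a \emph{Ramsey factorization}.

\section{Topology}

\subsection{Borel hierarchy and analytic sets}

The space $\Sio$ has the Cantor topology, and we follow \cite{Kec95} for the classes $\bS^0_\alpha$ and $\bP^0_\alpha$. The \emph{rank} of a Borel set is the least $\alpha\geq1$ such that it belongs to $\bS^0_\alpha\cup\bP^0_\alpha$. By the theorems of B\"uchi and McNaughton, an $\om$-language definable in monadic second order logic is regular, and a regular $\om$-language is a Boolean combination of $\bP^0_2$-sets \cite{PP04}.

We use three classical facts: the Lusin--Novikov theorem, Novikov's separation theorem, and a case of the first reflection theorem.

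\begin{theorem}[{\cite[18.10, 28.5, 35.10]{Kec95}}]\label{classical}
Let $X$ and $Z$ be standard Borel spaces.
\begin{enumerate}
\item[(a)] A Borel subset of $X\times Z$ whose vertical sections are countable and nonempty is the union of the graphs of countably many Borel maps $X\to Z$.
\item[(b)] If countably many co-analytic sets $P_n$ cover $X$, then there are Borel sets $B_n\subseteq P_n$ which cover $X$. In particular, disjoint analytic sets are separated by a Borel set.
\item[(c)] If $A\subseteq Z$ is analytic, $B\subseteq Z^k$ is Borel and $A^k\subseteq B$, then $(A')^k\subseteq B$ for some Borel set $A'\supseteq A$.
\end{enumerate}
\end{theorem}

\subsection{Borel reducibility}

\begin{Deff}
Let $E$ and $F$ be equivalence relations on standard Borel spaces. We write $E\leq_B F$ if there is a Borel map $f$ such that $x\mathrel{E}y\Leftrightarrow f(x)\mathrel{F}f(y)$. The relations are \emph{Borel bireducible} if $E\leq_B F$ and $F\leq_B E$.
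\end{Deff}

Two words of $\{0,1\}^\om$ are $E_0$-equivalent if they differ at finitely many positions. Two $\om$-words are \emph{tail equivalent} if they have a common suffix, possibly starting at different positions. This relation is denoted by $E_t$, and its classes are called \emph{tail classes}. An equivalence relation is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. This property passes to Borel subrelations and to restrictions to Borel sets.

\begin{theorem}[\cite{Sil80,HKL90}]\label{dich}
Let $E$ be a Borel equivalence relation with uncountably many classes. Then exactly one of the following holds: $E$ is Borel bireducible with equality on $\{0,1\}^\om$, or $E_0\leq_B E$.
\end{theorem}

\begin{theorem}[{\cite{DJK94}, \cite[Proposition 1.3]{JKL02}}]\label{hyp}
Tail equivalence is hyperfinite, and every hyperfinite relation is Borel reducible to $E_0$. If $F'\subseteq F$ are Borel equivalence relations, $F'$ is hyperfinite, and each $F$-class contains finitely many $F'$-classes, then $F$ is hyperfinite.
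\end{theorem}

We shall apply these results through the following criterion.

\begin{Lem}\label{criterion}
Let $E$ be a Borel equivalence relation on a standard Borel space $X$, let $\Delta$ be an alphabet, and let $K$ be an integer. Suppose that $T\subseteq X\times\Delta^\om$ is Borel and that its sections $T(v)$ satisfy:
\begin{enumerate}
\item[(i)] each $T(v)$ meets at most $K$ tail classes;
\item[(ii)] if $T(v)\cap T(v')\neq\emptyset$, then $v\mathrel{E}v'$;
\item[(iii)] $\bigcap_{v\in C}T(v)\neq\emptyset$ for every $E$-class $C$.
\end{enumerate}
Then $E$ is Borel reducible to a hyperfinite relation.
\end{Lem}

\begin{proof}
The sections of $T$ are countable and nonempty, so $T$ is the union of the graphs of Borel maps $f_n$. The sets
\[
P_n=\{v\mid \forall v'\ (v\mathrel{E}v'\Rightarrow f_n(v)\in T(v'))\}
\]
are co-analytic, and they cover $X$ by (iii). Theorem \ref{classical}(b) gives a Borel map $f$ such that $f(v)\in T(v')$ whenever $v\mathrel{E}v'$.

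By (ii), $f(v)=f(v')$ implies $v\mathrel{E}v'$. Hence the analytic sets $(f\times f)(E)$ and $(f\times f)(X^2\setminus E)$ are disjoint. Let $H$ be a Borel set containing the first and disjoint from the second.

On the analytic set $A=f(X)$, the relation $H$ is an equivalence relation, and each of its classes meets at most $K$ tail classes. These properties say that $A^k$ is contained in a certain Borel set, where $k=\max(3,K+1)$. By Theorem \ref{classical}(c), they still hold on some Borel set $A'\supseteq A$. Let $F$ be the restriction of $H$ to $A'$. Each $F$-class contains at most $K$ classes of the hyperfinite relation $F\cap E_t$. So $F$ is hyperfinite, and $f$ reduces $E$ to $F$.
\end{proof}

\section{Borel degrees of infinitary rational equivalence relations}

For arbitrary relations, the following is known.

\begin{theorem}[Finkel \cite{Fin03,Fin08}]\label{finkel}
For every recursive ordinal $\alpha\geq1$ there are $\bS^0_\alpha$-complete and $\bP^0_\alpha$-complete infinitary rational relations. There are also infinitary rational relations which are not Borel.
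\end{theorem}

Our main result shows that equivalence relations behave quite differently.

\begin{theorem}\label{thm}
Let $E\subseteq\Sio\times\Sio$ be an infinitary rational equivalence relation. Then $E$ is a $\bS^0_3$-set and $E\leq_B E_0$.
\end{theorem}

Fix an automaton $\T$ accepting $E$ in which each transition carries exactly one letter. The \emph{mirror} of an automaton or of a path is obtained by exchanging the tapes. Since $E$ is symmetric, we may replace $\T$ by its disjoint union with its mirror. The mirror of a successful run of $\T$ is then a successful run of $\T$.

Let $\U$ be the composition of two copies of $\T$. Its states are pairs of states of $\T$. In one transition, either the first copy reads an input letter, or the second copy writes an output letter, or the first copy writes a letter which the second reads. Transitions of the last kind have label $(\lambda,\lambda)$. The acceptance sets are those of both copies. Since $E\circ E=E$, the automaton $\U$ also accepts $E$. Let $\mu:\Si^\star\to M$ record the outputs of $\T$ and $\U$.

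We first code Ramsey factorizations by paths in a finite graph $G$. This graph has a separate part for each pair $(s,e)\in M^2$ with $se=s$ and $ee=e\neq1$. The vertices of that part are the symbols $[l]$ for $l\in M$, and the pairs $(l,r)\in M^2$ with $lr=e$. Its edges are labelled by letters $b\in\Si$ or by a new symbol $\#$:
\[
[l]\xrightarrow{b}[l\mu(b)],\quad
[s]\xrightarrow{\#}(1,e),\quad
(l,\mu(b)r)\xrightarrow{b}(l\mu(b),r),\quad
(e,1)\xrightarrow{\#}(1,e).
\]
We call $[1]$ the \emph{initial vertex} and $(1,e)$ the \emph{base vertex} of the part. Edges labelled $\#$ are \emph{marks}. A \emph{loop} is a finite path from a base vertex to itself.

Let $\Delta$ be the set of edges of $G$. A path $y$ of $G$ is a word over $\Delta$, and $\bar y$ denotes its label with the symbols $\#$ erased. The infinite paths from an initial vertex with infinitely many marks correspond exactly to the Ramsey factorizations for $\mu$. At a vertex $(l,r)$, the element $l$ is the image of the word read since the last mark, and $r$ is the image of the word to be read before the next one. In particular:
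\begin{enumerate}
\item[(G1)] if $y$ goes from $[1]$ to $(l,r)$, then $\mu(\bar y)=sl$;
\item[(G2)] if $y$ goes from $(l,r)$ to $(l',r')$ and has at least two marks, then $\mu(\bar y)=rel'$.
\end{enumerate}

For $\A\in\{\T,\U\}$, let $\A_G$ be the following product automaton, with output alphabet $\Delta$. A state consists of a state of $\A$ and a vertex of $G$, and it is initial if both are. A transition of $\A$ with empty output leaves the vertex unchanged. A transition with output $b$ follows an edge labelled $b$ and outputs that edge. A mark can be followed, and output, without any move of $\A$. The acceptance sets are those of $\A$, together with the set of transitions which output a mark.

Thus, if a successful run of $\A_G$ has input $v$ and output $U$, then $v\mathrel{E}\bar U$. Also, if $y$ is a path of $G$, every path of $\A$ with output $\bar y$ \emph{lifts} to a path of $\A_G$ with output $y$. In a lift, we output each mark as early as possible.

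The purpose of $G$ is to allow infinitely many substitutions at once.

\begin{Lem}\label{subst}
Let $\A\in\{\T,\U\}$ and let $C$ be a live component of $\A_G$. Let $U=t_0y_1t_1y_2t_2\ldots$ be a path of $G$ from an initial vertex, where for $i\geq1$ the word $y_i$ is nonempty and $t_i$ has at least two marks. Suppose that $y_i$ and $y'_i$ are the outputs of parallel paths $\pi_i$ and $\pi'_i$ in $C$. Put $U'=t_0y'_1t_1y'_2t_2\ldots$. Then $\bar U\mathrel{E}\bar U'$.
\end{Lem}

\begin{proof}
Let $\pi_i$ go from $c_i$ to $d_i$. Some path of $\A_G$ leads from an initial state to $c_1$. By (G1), its projection to $\A$ has an output with the same image under $\mu$ as $\bar t_0$. So $\A$ has a path with the same ends and with output $\bar t_0$. Lifting it gives a path $\tau_0$ from an initial state to $c_1$ with output $t_0$.

Since $C$ is live, there is a complete path from $d_i$ to $c_{i+1}$ with at least two marks. By (G2) and the same argument, there is a complete path $\tau_i$ from $d_i$ to $c_{i+1}$ with output $t_i$.

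The runs $\tau_0\pi_1\tau_1\pi_2\ldots$ and $\tau_0\pi'_1\tau_1\pi'_2\ldots$ are successful and have the same input. Both $\bar U$ and $\bar U'$ are equivalent to this input.
\end{proof}

The output $m$ of an almost successful run may have only finitely many marks, and $\bar m$ need not be equivalent to the input. Nevertheless, $m$ determines the class of the input.

\begin{Lem}\label{sound}
If two almost successful runs of $\U_G$, with inputs $v$ and $v'$, have the same output, then $v\mathrel{E}v'$.
\end{Lem}

\begin{proof}
Let $\rho,\rho'$ be the runs and $m$ their output. In live tails of these runs, choose segments $\sigma_i$ of $\rho$ and $\sigma'_i$ of $\rho'$, for $i\geq1$, with two properties. The outputs of $\sigma_1,\sigma'_1,\sigma_2,\sigma'_2,\ldots$ are nonempty and occupy disjoint intervals of $m$, in this order. Each segment is parallel to a complete path with at least two marks, which we call its detour. This is possible because every sufficiently long segment starting at a given time has such a detour.

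Let $m_1$ be obtained from $m$ by substituting the outputs of the detours of all the $\sigma_i$. Define $m_2$ in the same way from the $\sigma'_i$, and $m_{12}$ by making both sets of substitutions. Taking the detours makes each run successful, so $v\mathrel{E}\bar m_1$ and $v'\mathrel{E}\bar m_2$.

In $m_2$, the outputs of $\sigma_i$ and $\sigma_{i+1}$ are separated by at least two marks. Lemma \ref{subst} gives $\bar m_2\mathrel{E}\bar m_{12}$. In the same way $\bar m_1\mathrel{E}\bar m_{12}$, and therefore $v\mathrel{E}v'$.
\end{proof}

\begin{Deff}
A word $m\in\Delta^\om$ is a \emph{normal form} of $v\in\Sio$ if some almost successful run of $\U_G$, with input $v$ and output $m$, has a tail all of whose segments are minimal. The set of normal forms of $v$ is denoted by $\NF(v)$.
\end{Deff}

\begin{Lem}\label{borel}
Let $K$ be the number of states of $\U_G$.
\begin{enumerate}
\item[(a)] Each set $\NF(v)$ meets at most $K$ tail classes.
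\item[(b)] The sets $\{(v,m)\mid m\in\NF(v)\}$ and $\{(v,v')\mid\NF(v)\cap\NF(v')\neq\emptyset\}$ are $\bS^0_3$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Take $K+1$ runs giving normal forms of $v$. Two of them are in the same state just after reading $v(n)$, for infinitely many $n$. Between two sufficiently large such positions, their segments are parallel and minimal, so they have equal outputs. The two normal forms are therefore tail equivalent.

(b) Let $\alpha$ be a finite path of $\U_G$ from an initial state to a state $c$, with an input of length $n_0$. Let $v$ extend this input. For $n\geq n_0$ and a state $d$, consider the paths from $c$ to $d$ with input $v(n_0+1)\ldots v(n)$. If there are any, let $o_\alpha(v,n,d)$ be the output of $\alpha$ followed by the least of their outputs. This word depends on $v$ only through $v[n]$.

Call $(d,d')$ an \emph{$n$-step} if
\[
o_\alpha(v,n+1,d')=o_\alpha(v,n,d)\,y,
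\]
where $y$ is the output of some path from $d$ to $d'$ with input $v(n+1)$. The step is \emph{proper} if $y\neq\lambda$. A \emph{trace} for $(\alpha,v)$ is a sequence of states $(d_n)_{n\geq n_0}$, with $d_{n_0}=c$, such that:
\begin{itemize}
\item each $(d_n,d_{n+1})$ is an $n$-step, and infinitely many of these steps are proper;
\item for infinitely many $n$ there are $n'>n$ and a complete path from $d_n$ to $d_{n'}$ with input $v(n+1)\ldots v(n')$.
\end{itemize}
Concatenating paths which witness the steps of a trace extends $\alpha$ to an almost successful run. Its part from $c$ to $d_n$ is minimal for every $n$. So the limit of the words $o_\alpha(v,n,d_n)$ is a normal form of $v$. Conversely, a run giving a normal form yields a trace for each of its sufficiently long initial segments $\alpha$: take for $d_n$, $n>n_0$, the state just after reading $v(n)$.

Consequently $\NF(v)$ meets $\NF(v')$ if and only if there are paths $\alpha,\alpha'$ with inputs $v[n_0],v'[n_0]$, for some $n_0$, and traces $(d_n),(d'_n)$ for $(\alpha,v),(\alpha',v')$, such that for every $n$ one of the words $o_\alpha(v,n,d_n)$ and $o_{\alpha'}(v',n,d'_n)$ is a prefix of the other.

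Fix $\alpha$ and $\alpha'$. For each $n\geq n_0$, form a letter recording $v(n+1)$ and $v'(n+1)$, the $n$-steps and proper $n$-steps on both sides, and the set of pairs of states which satisfy the prefix condition at $n$. These letters belong to a finite alphabet. Their sequence depends continuously on $(v,v')$, which ranges over a clopen set. The existence of the two traces is a monadic second order property of this sequence, so it defines a $\bS^0_3$-set of pairs $(v,v')$. The union over the countably many $\alpha,\alpha'$ is again $\bS^0_3$.

For the relation $m\in\NF(v)$, use a single trace, and record the states $d$ such that $o_\alpha(v,n,d)$ is a prefix of $m$.
\end{proof}

It remains to find a common normal form for all the words of a class. Classes containing an ultimately periodic word will be treated separately, and the next lemma serves to recognize them.

Let $w\in\Si^+$. A nonempty loop is \emph{$w$-flat} if it is the output of a live path of $\T_G$ whose input is a factor of $w^\om$. It is \emph{erasable} if it is the output of a live path of $\T_G$ with empty input. An erasable loop is $w$-flat for every $w$.

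\begin{Lem}\label{flat}
For each $w\in\Si^+$ one can compute a finite set $P(w)\subseteq\Si^+$ with the following property. Let $U=xu_1u_2\ldots$ be a path of $G$ from an initial vertex, where the $u_i$ are nonempty loops. If $u_1\ldots u_n$ is $w$-flat for every $n\geq1$, then $\bar U\mathrel{E}pq^\om$ for some $p\in\Si^\star$ and $q\in P(w)$.
\end{Lem}

\begin{proof}
For $k$ modulo $|w|$, let $w_k$ be the cyclic shift of $w$ by $k$ letters. For each $k$ and each state $c$ of $\T_G$ over a base vertex, consider the cycles at $c$ with at least two marks and with an input of the form $w_k^h$. Select one with $h=0$ and one with $h>0$, whenever they exist. Let $P(w)$ consist of the words $\bar y$, where $y$ is the output of a selected cycle.

Let $U$ be as in the statement. Cut a path witnessing that $u_1\ldots u_n$ is $w$-flat at the boundaries of the $u_i$. At each cut, note the state and the position in $w^\om$ modulo $|w|$. By K\"onig's lemma there is an infinite sequence $(c_i,k_i)_{i\geq0}$ such that, for each $i\geq1$, a live path from $c_{i-1}$ to $c_i$ outputs $u_i$ while reading $w^\om$ from position $k_{i-1}$ to position $k_i$ modulo $|w|$.

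Some pair $(c,k)$ occurs infinitely often. So we can write $U=t_0y_1y_2\ldots$, where $y_i$ has at least two marks and is the output of a live cycle at $c$ with input $w_k^{h_i}$.

If almost all $h_i$ are zero, lengthen $t_0$ so that all of them are. Let $y$ be the output of the selected cycle with $h=0$, and put $y'_i=y$. Otherwise, let $y$ be the output of the selected cycle with $h>0$. The sums $h_1+\dots+h_i$ are unbounded and take some value modulo $h$ infinitely often. After lengthening $t_0$ and grouping the $y_i$, we may assume that each $h_i$ is a positive multiple of $h$. Put $y'_i=y^{h_i/h}$.

In both cases $y_i$ and $y'_i$ are outputs of parallel cycles at $c$, and both have at least two marks. Apply Lemma \ref{subst} to the odd indices, and then to the even indices. This gives $\bar U\mathrel{E}\bar t_0\bar y^\om$.
\end{proof}

A \emph{rigid pair} is a pair $(z,a)$ of nonempty loops at the same base vertex, such that $z$ is not erasable and $a$ is not $\bar z$-flat. Such pairs constrain the relative motion of the two heads, as follows.

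Let $V,U$ be paths of $G$ from initial vertices, with infinitely many marks. Consider a successful run of $\T$ with input $\bar V$ and output $\bar U$. We say that a letter of either tape is \emph{scanned} at the time of the transition carrying it. The \emph{span} of an occurrence of a nonempty loop in $V$ or $U$ is the time interval from the scanning of its first letter to the scanning of its last. The run lifts along $U$, and its mirror lifts along $V$. Both lifts are successful, so both have live tails. Therefore:
\begin{enumerate}
\item[$(*)$] After some time, every occurrence of a nonempty loop $y$ in $V$ or $U$ has this property: if $w$ is the word scanned on the other tape during its span, then some live path of $\T_G$ has input $w$ and output $y$.
\end{enumerate}
For a rigid pair, this word $w$ is nonempty when $y=z$, and it is not a factor of $\bar z^\om$ when $y=a$.

We can now prove the central lemma.

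\begin{Lem}\label{main}
Suppose that $u\in\Sio$ is not $E$-equivalent to an ultimately periodic word. Then there is a word $m$ such that $m\in\NF(v)$ for all $v\mathrel{E}u$.
\end{Lem}

\begin{proof}
Let $\nu$ record the inputs of $\T_G$, and take a Ramsey factorization of $u$ for $\mu\times\nu$. It gives a path $xu_1u_2\ldots$ of $G$, where $x$ leads from an initial vertex to a base vertex, each $u_i$ is a loop with one mark, and $u=\bar x\bar u_1\bar u_2\ldots$. By Lemma \ref{flat}, applied with $xu_1\ldots u_{n-1}$ in place of $x$, we have:
\begin{equation}\label{notflat}
\text{for all $w\in\Si^+$ and $n\geq1$, some $u_n\ldots u_{n'}$ is not $w$-flat.}
\end{equation}
Using this twice, choose a rigid pair $(z,a)$ in which $z$ and $a$ are products of loops $u_i$.

Call a state $c$ of $\T_G$ \emph{good} if it is reached from an initial state with input $\bar x$, and if each word $\bar u_n\ldots\bar u_{n'}$ is the input of a complete cycle at $c$. Call a word over $\Delta$ \emph{reduced} if none of its factors is the output of a live non-minimal path of $\T_G$ or of $\U_G$.

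\medskip\noindent
\emph{Step 1: reducing the finite products.}
For loops $Y,Y'$ at our base vertex, possibly empty, write $Y\approx Y'$ if
\[
\bar x(\bar t\,\bar Y)^\om\mathrel{E}\bar x(\bar t\,\bar Y')^\om
\]
for every loop $t$ at that vertex with at least two marks. This is an equivalence relation. Put $W_j=u_1\ldots u_j$, and let $Y_j$ be the least loop with $Y_j\approx W_j$.

Then $Y_j$ is reduced. Otherwise, replace a factor of $Y_j$ by the smaller output of a parallel path. This gives a smaller loop, which is $\approx$-equivalent to $Y_j$ by Lemma \ref{subst}.

\medskip\noindent
\emph{Step 2: aligning $W_j$ with $Y_j$.}
Fix $j$ and an integer $N=N_j>|\bar a\bar W_j|$. Put
\[
V=x(z^NaW_j)^\om,\qquad U=x(z^NaY_j)^\om .
\]
Since $W_j\approx Y_j$, some successful run of $\T$ has input $\bar V$ and output $\bar U$. Let $\tau$ be its lift along $U$.

The word $\bar V$ consists of $\bar x$ followed by words $\bar u_i$. Call a time a \emph{boundary time} if the input read so far ends at the end of one of these factors. A state of $\tau$ which occurs at infinitely many boundary times is good, by the choice of $\nu$ and of the factorization. We only consider times so late that $\tau$ is live from then on, that $(*)$ applies, and that all states at boundary times are good.

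Call the displayed occurrences of $aW_j$ in $V$ and of $aY_j$ in $U$ \emph{islands}. The \emph{head} of an island is its prefix $a$. Consecutive islands on a tape are separated by $z^N$. By $(*)$, during the span of a late head, some letter of an island on the other tape is scanned.

Take a sufficiently late output island $I$, with head $H$. Let $J$ be an input island one of whose letters is scanned during the span of $H$, and let $H'$ be the head of $J$. We claim that the spans of $H$ and $H'$ meet.

The span of $H'$ cannot begin after that of $H$ ends, by the choice of $J$. Suppose that it ends before that of $H$ begins. Some letter of an output island is scanned during the span of $H'$, and this island must precede $I$. So the whole factor $z^N$ before $I$ is scanned within the span of $J$. By $(*)$, an input letter is scanned during the span of each of these $N$ copies of $z$. But $J$ has fewer than $N$ letters. This proves the claim.

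Cut $\tau$ just before a time common to the two spans. What remains is an infinite live path $\pi_j$ of $\T_G$ whose input and output begin respectively with
\[
a_1\bar W_j\qquad\text{and}\qquad a_2Y_jz^{N_j},
\]
where $a_1$ is a suffix of $\bar a$ and $a_2$ is a suffix of $a$. The words $a_1,a_2$ range over a finite set which does not depend on $j$.

\medskip\noindent
\emph{Step 3: passing to the limit.}
Restrict $j$ to an infinite set on which $a_1$ and $a_2$ are constant, the paths $\pi_j$ converge to an infinite path $\pi$, and one of the following holds:
\begin{enumerate}
\item[(A)] $Y_j$ is a constant loop $Y$;
\item[(B)] $|Y_j|\to\infty$.
\end{enumerate}
Each initial segment of $\pi$ is an initial segment of $\pi_j$ for all large $j$. So $\pi$ is live, and its input is a finite or infinite prefix of $a_1\bar u_1\bar u_2\ldots$. In case (A) its output is a prefix of $a_2Yz^\om$, since $N_j\to\infty$. In case (B), each finite prefix of its output is a prefix of $a_2Y_j$ for all large $j$.

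The input of $\pi$ is infinite. Suppose not. Then a tail of $\pi$ has empty input, and each transition of this tail outputs an edge. In case (A), it follows that $z$ is erasable, which is false. In case (B), the tail contains a cycle whose output is a nonempty factor of some $Y_j$. This cycle is parallel to the empty path, which contradicts the fact that $Y_j$ is reduced.

Next suppose that (A) holds or that the output of $\pi$ is finite. Then there is an $n$ such that, for every $n'\geq n$, the letters of $\Si$ output while $\pi$ reads $\bar u_n\ldots\bar u_{n'}$ form a factor of $\bar z^\om$. For large $j\geq n'$, this segment of $\pi$ is a segment of $\pi_j$, and it reads the corresponding part of $\bar W_j$. By $(*)$, the loop $u_n\ldots u_{n'}$ is $\bar z$-flat. As $n'$ is arbitrary, this contradicts \eqref{notflat}.

So (B) holds and the output of $\pi$ is infinite. Its suffix after $a_2$ is reduced, since each of its prefixes is a prefix of some $Y_j$.

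Whenever $\pi$ has read exactly $a_1\bar u_1\ldots\bar u_i$, with $i\geq0$, it is in a good state. Replace the part of $\pi$ up to the first such time by a path from an initial state with input $\bar x$. We obtain a run $\rho$ of $\T_G$ with input $u$, whose output $m$ is infinite and has a reduced suffix. Some good state occurs for infinitely many $i$. The segment between two such occurrences, for different $i$, is parallel to a complete cycle. Hence $\rho$ is almost successful.

\medskip\noindent
\emph{Step 4: the other words of the class.}
Let $v\mathrel{E}u$. Compose a successful run of $\T$ with label $(v,u)$ with the run $\rho$. This gives a run $\rho'$ of $\U_G$ with input $v$ and output $m$.

From any time on, a sufficiently long segment of $\rho'$ has a complete first component, and a second component which is parallel to a complete path of $\T_G$. Composing the first component with that path gives a complete path of $\U_G$ parallel to the segment. So $\rho'$ is almost successful.

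In particular, $\rho'$ has a live tail whose output lies in the reduced suffix of $m$. By the definition of reduced words, every segment of this tail is minimal. Thus $m\in\NF(v)$.
\end{proof}

\noindent{\bf End of Proof of Theorem \ref{thm}.}
Let $C_0,C_1,\ldots$ be the classes which contain an ultimately periodic word. There are countably many of them. Each is regular, being the image under $E$ of a regular singleton. By Lemmas \ref{sound} and \ref{main},
\[
E=\bigcup_i\,(C_i\times C_i)\ \cup\ \{(v,v')\mid \NF(v)\cap\NF(v')\neq\emptyset\}.
\]
So $E$ is $\bS^0_3$, by Lemma \ref{borel}(b).

The set $X=\Sio\setminus\bigcup_iC_i$ is Borel and is a union of classes. By Lemmas \ref{sound}, \ref{borel} and \ref{main}, the sets $T(v)=\NF(v)$, for $v\in X$, satisfy the hypotheses of Lemma \ref{criterion}. So the restriction of $E$ to $X$ is Borel reducible to a hyperfinite relation. Adding one new point for each $C_i$ preserves hyperfiniteness. Hence $E\leq_B E_0$ by Theorem \ref{hyp}. \hfill$\square$

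\begin{Cor}\label{list}
\begin{enumerate}
\item[(a)] Every infinitary rational equivalence relation is Borel bireducible with exactly one of the following: equality on a set with $n$ elements, for some $n\geq1$; equality on $\om$; equality on $\{0,1\}^\om$; the relation $E_0$. Each case occurs.
\item[(b)] The Borel ranks of infinitary rational equivalence relations are exactly $1$, $2$ and $3$.
\end{enumerate}
\end{Cor}

\begin{proof}
The restrictions follow from Theorems \ref{thm} and \ref{dich}. Equality and $E_0$ are rational. So are the relations ``having the same first letter'', over an alphabet with $n$ letters, and ``having the same number of initial zeros''. This proves (a).

Equality has rank $1$ and $E_0$ has rank $2$. The relation whose two classes are $(0^\star1)^\om$ and its complement is rational. It has a $\bP^0_2$-complete section and a $\bS^0_2$-complete section, so its rank is $3$.
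\end{proof}

\section{The number of classes}

Rigid pairs also determine the size of the quotient. For synchronous automata, the following result is contained in \cite{KRB08}.

\begin{theorem}\label{count}
Given a $2$-tape automaton which accepts an equivalence relation $E$ on $\Sio$, one can compute the number of classes of $E$, which is finite, $\aleph_0$ or $2^{\aleph_0}$. If there are countably many classes, each of them is regular and contains an ultimately periodic word.
\end{theorem}

We keep the notation of Section 4. The automata and the graph $G$ can be computed from the given automaton.

\begin{Lem}\label{continuum}
If there is a rigid pair $(z,a)$, then $E$ has $2^{\aleph_0}$ classes.
\end{Lem}

\begin{proof}
Let $x$ lead from an initial vertex to the base vertex of $z$ and $a$. For an infinite set $A=\{n_1<n_2<\ldots\}$ of positive integers, put
\[
U_A=x\,a\,z^{n_1!}\,a\,z^{n_2!}\,a\ldots
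\]
Call the displayed powers of $z$ \emph{gaps}. Suppose that a successful run of $\T$ has input $\bar U_B$ and output $\bar U_A$. By $(*)$, no displayed $a$ is entirely scanned during the span of a late gap of the other tape.

Let $g=z^N$ be a late gap of $U_A$, so that $N\geq2|\bar a|+2$. The input scanned during its span lies within $ag'a$, for some gap $g'=z^{N'}$ of $U_B$. By $(*)$, an input letter is scanned during the span of each copy of $z$ in $g$. Hence
\[
N\leq2|\bar a|+|\bar z|N'.
\]
Moreover, letters of $g'$ are scanned during the spans of two different copies of $z$ in $g$. So a letter of $g$ is scanned during the span of $g'$. The output scanned during that span therefore lies within $aga$, and we obtain in the same way
\[
N'\leq2|\bar a|+|\bar z|N.
\]
As $N$ and $N'$ are factorials, these inequalities force $N=N'$ when $N$ is large. Thus $A\setminus B$ is finite. An almost disjoint family of $2^{\aleph_0}$ infinite sets now gives $2^{\aleph_0}$ classes.
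\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The erasable loops form a computable regular language, and so do the $w$-flat loops for any given $w$. For each base vertex $\beta$, proceed as follows. If all nonempty loops at $\beta$ are erasable, let $w_\beta$ be any letter. Otherwise choose a nonempty loop $z$ at $\beta$ which is not erasable, and put $w_\beta=\bar z$. Test whether all nonempty loops at $\beta$ are $w_\beta$-flat.

If one of the tests fails, we have found a rigid pair, and Lemma \ref{continuum} applies. Suppose that they all succeed, and put $P=\bigcup_\beta P(w_\beta)$. By Ramsey's theorem and Lemma \ref{flat}, every $\om$-word is equivalent to some $pq^\om$ with $q\in P$. So there are countably many classes, and they are regular. It remains to count them.

Introduce a new letter $\langle q\rangle$ for each $q\in P$, and write $p\langle q\rangle\equiv p'\langle q'\rangle$ if $pq^\om\mathrel{E}p'q'^{\om}$. This relation on finite words is accepted by a computable finite transducer, with at most one letter per tape on each transition. The transducer simulates $\T$, and supplies $q^\om$ or $q'^{\om}$ from its finite memory once the corresponding tape is exhausted. When both tapes are exhausted, it accepts if the current configuration has a successful continuation, which is a decidable property of a finite graph. Let $n$ be its number of states.

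We finish by the thinning method of Johnson \cite{Joh86}. Let $L$ be the set of words $p\langle q\rangle$ which are not the input of any accepting path containing a cycle with nonempty input and empty output. This is a computable regular language. Removing such a cycle gives a shorter equivalent word, so every $\equiv$-class meets $L$. If $y\in L$ and $y\equiv y'$, then $|y|\leq n(|y'|+1)$, so every class meets $L$ in a finite set.

Hence $E$ has infinitely many classes if and only if $L$ is infinite. If $L$ is finite, we count the classes by testing $\equiv$ on its elements.
\end{proof}

\section{Concluding remarks}

Neither symmetry nor transitivity can be dropped from Theorem \ref{thm}. Given an infinitary rational relation $R$, put $R'=\{(0u,1v)\mid(u,v)\in R\}$. The union of $R'$ with equality is a rational partial order. Adding the inverse of $R'$ gives a reflexive and symmetric rational relation. The set $R$ is a continuous preimage of each of them, so by Theorem \ref{finkel} they can have arbitrarily large recursive rank or fail to be Borel. Reflexivity is not essential. The domain of a symmetric and transitive rational relation is regular, and its complement can be added as one more class.

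The theorem of Marquis and Sabok \cite{MS20} is an instance of Theorem \ref{thm}. In a hyperbolic group, the infinite geodesic words form a regular $\om$-language. Two of them end in the same orbit of the boundary exactly when they have suffixes which, drawn from suitable points, stay within a fixed distance of each other. A $2$-tape automaton checks this by keeping the current difference in its state.

Three questions remain. First, Theorem \ref{count} decides between all the cases of Corollary \ref{list}(a) except the last two; can one decide whether $E_0\leq_B E$? Second, what are the exact Wadge degrees of rational equivalence relations, and can one of them be $\bS^0_3$-complete? Third, if $\preceq$ is an infinitary rational quasi-order, must the equivalence relation ${\preceq}\cap{\succeq}$ be Borel? This intersection need not be rational, so our theorem does not apply to it.

\end{document}
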